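\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\F}{\mathcal F}
\newcommand{\ID}{\mathbb D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\ST}{\mathsf S_{\mathsf T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Subspaces of $\kappa$-bounded spaces]{Characterizing subspaces of\\ Hausdorff $\kappa$-bounded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an infinite cardinal. We characterize the subspaces of Hausdorff, Urysohn and regular $\kappa$-bounded spaces by internal separation axioms, and describe the reflection of an arbitrary space in each of these three classes. The axioms are defined by a transfinite recursion, and we show that it cannot be cut off at any fixed ordinal. We also prove that all $\overline\lambda$-Tychonoff $T_1$-spaces embed into Hausdorff $\kappa$-bounded spaces if and only if $\lambda\ge 2^\kappa$. These results solve two problems of Banakh, Bardyla and Ravsky.
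\end{abstract}

\maketitle

\section{Introduction}

Among $T_1$-spaces, the subspaces of compact Hausdorff spaces are singled out by one separation axiom, complete regularity. In this paper we find the axioms that play the same role for $\kappa$-bounded spaces. Throughout, $\kappa$ is an infinite cardinal, and a set is {\em small} if its cardinality is at most $\kappa$. A space is {\em $\kappa$-bounded} if its small subsets have compact closures. Regular spaces are assumed to be $T_1$.

Banakh, Bardyla and Ravsky posed the following two problems \cite[Problems 1.1 and 3.7]{BBR}. The separation axioms mentioned below are recalled in Section~\ref{s:ax}.

\begin{problem}\label{prob1}
Characterize the subspaces of Hausdorff, of Urysohn, and of regular $\kappa$-bounded spaces.
\end{problem}

\begin{problem}\label{prob2}
Is the $\overline\kappa$-Tychonoff property sufficient for embeddability into a Hausdorff $\kappa$-bounded space?
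\end{problem}

The main results of \cite{BBR}, Theorems 3.4--3.6, say that for $T_1$-spaces the $\overline\kappa$-normality (strong $\overline\kappa$-normality, total $\overline\kappa$-normality) suffices for an embedding into a Hausdorff (Urysohn, regular) $\kappa$-bounded space. They give equivalences only under Lindel\"of or paracompactness assumptions on the closures of small sets. Later Banakh \cite{Ban} described the Hausdorff $\kappa$-bounded reflection of a $\overline\kappa$-normal space. Bardyla and Osipov \cite{BO} constructed infinite regular $\kappa$-bounded spaces on which all continuous real-valued functions are constant, so Problem~\ref{prob1} cannot be solved by separating points with such functions. Embeddings into countably compact spaces were studied in \cite{BBR2}, and Osipov \cite{Osi} recently proved that every regular space has a Hausdorff countably compact extension. For $\w$-bounded extensions this fails, since a separable space having one is Tychonoff.

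In Theorem~\ref{t:main} we solve Problem~\ref{prob1} for all three classes, with no additional assumptions on the space. The axioms involved are introduced in Section~\ref{s:ax}. They come from a transfinite recursion on pairs of subsets of the space, and the three normality conditions of \cite{BBR} say precisely that this recursion stops at once (Proposition~\ref{p:normal}). In Section~\ref{s:S} we construct the corresponding extensions and obtain the reflections of arbitrary spaces (Proposition~\ref{p:refl}). Theorem~\ref{t:threshold} answers Problem~\ref{prob2} in the negative and gives the exact repair: the $\overline\lambda$-Tychonoff property is sufficient if and only if $\lambda\ge2^\kappa$. Section~\ref{s:ex} contains the counterexample needed for this theorem. There we also show that no $\lambda$ suffices for embeddings into regular $\kappa$-bounded spaces, and that the recursion cannot be replaced by any of its stages. All results are proved in ZFC.

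Our extension is modelled on Smirnov's compactification \cite{Smi} of a proximity space in the sense of Efremovich \cite{Ef}. Weakened forms of the Efremovich axiom were used for other kinds of extensions by Leader \cite{Lea} and Harris \cite{Har}. Ultrafilters containing small sets are also the raw material of the extension in \cite{Osi}. The examples use chains of spaces glued along edges, an idea that goes back to the Tychonoff corkscrew \cite{SS} and the Jones machine \cite{Jon}.

\section{Transfinite separation axioms}\label{s:ax}

For a space $X$, let $\F_\kappa$ consist of the closed sets that lie in the closure of a set of cardinality $\le\kappa$. Following \cite{BBR}, we call $X$
\begin{itemize}
\item {\em $\overline\kappa$-Tychonoff} if every $F\in\F_\kappa$ is separated from every point outside $F$ by a continuous function $X\to[0,1]$;
\item {\em $\overline\kappa$-normal} if disjoint members of $\F_\kappa$ have disjoint neighborhoods;
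\item {\em strongly $\overline\kappa$-normal} if disjoint members of $\F_\kappa$ have neighborhoods with disjoint closures;
\item {\em totally $\overline\kappa$-normal} if two disjoint closed sets have disjoint neighborhoods whenever one of them belongs to $\F_\kappa$.
\end{itemize}

A space is {\em Urysohn} if distinct points have neighborhoods with disjoint closures. By $\sH$, $\sU$, $\sR$ we denote the classes of Hausdorff, Urysohn and regular $\kappa$-bounded spaces, respectively. The letter $\sT$ stands for any one of these three classes.

Let $\perp$ be a symmetric relation between subsets of a space $X$. For sets $A,B\subset X$ consider the following conditions:
\begin{itemize}
\item[(N)] each point of $A$ has a neighborhood $O$ such that $\{y\}\perp B$ for all $y\in O$, and the same holds with $A$ and $B$ interchanged;
\item[(L)] for each small $D\subset X$ there is $U\subset D$ with $A\perp D\setminus U$ and $U\perp B$;
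\item[($\sH$)] for all small $A'\subset A$ and $B'\subset B$ there is $U\subset X$ with $A'\perp X\setminus U$ and $U\perp B'$;
\item[($\sU$)] for all small $A'\subset A$ and $B'\subset B$ there are $U,V\subset X$ with $A'\perp X\setminus U$, $U\perp V$ and $X\setminus V\perp B'$;
\item[($\sR$)] for all $A'\subset A$ and $B'\subset B$, at least one of which is small, there is $U\subset X$ with $A'\perp X\setminus U$ and $U\perp B'$.
\end{itemize}
We say that $\perp$ {\em $\sT$-splits} the pair $(A,B)$ if (N), (L) and ($\sT$) hold. This notion is symmetric in $A$ and $B$, and it is preserved when $\perp$ is enlarged.

Define relations $\perp^\sT_\alpha$ by recursion on the ordinal $\alpha$:
\begin{itemize}
\item $A\perp^\sT_0B$ iff $\overline A\cap\overline B=\emptyset$;
\item $A\perp^\sT_{\alpha+1}B$ iff $A\perp^\sT_\alpha B$ and $\perp^\sT_\alpha$ $\sT$-splits $(A,B)$;
\item for limit $\alpha$, $A\perp^\sT_\alpha B$ iff $A\perp^\sT_\gamma B$ for all $\gamma<\alpha$.
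\end{itemize}
These relations decrease, so they are eventually constant. Their final value is denoted by $\perp^\sT_\infty$. We omit the superscript when $\sT$ is fixed.

A space $X$ is called {\em $\kappa$-Efremovich} if $\{x\}\perp^\sH_\infty F$ for every closed $F\subset X$ and every $x\in X\setminus F$. Replacing $\sH$ by $\sU$ and by $\sR$, we obtain the definitions of {\em strongly} and {\em totally $\kappa$-Efremovich} spaces. These definitions refer only to subsets of $X$.

\begin{proposition}\label{p:basic}
Each of the relations $\perp_\alpha$, and hence also $\perp_\infty$, is symmetric and satisfies the following conditions:
\begin{enumerate}
\item if $A\perp_\alpha B$, $A'\subset A$ and $B'\subset B$, then $A'\perp_\alpha B'$;
\item $\emptyset\perp_\alpha X$;
\item if $A\perp_\alpha B_1$ and $A\perp_\alpha B_2$, then $A\perp_\alpha B_1\cup B_2$.
\end{enumerate}
\end{proposition}

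\begin{proof}
We use induction on $\alpha$. Only the step from $\alpha$ to $\alpha+1$ needs an argument, and in it symmetry and (1) are immediate. For (2) take $U=\emptyset$ and $V=X$.

Let us check (3). Condition (N) is obtained by intersecting two neighborhoods. For (L), take witnesses $U_1,U_2$ for the pairs $(A,B_1)$, $(A,B_2)$ and put $U=U_1\cap U_2$. By the inductive hypothesis, $A\perp_\alpha(D\setminus U_1)\cup(D\setminus U_2)=D\setminus U$ and $U\perp_\alpha B_1\cup B_2$. For ($\sT$), take witnesses $U_i$ (and $V_i$, if $\sT=\sU$) for the sets $A'$ and $B'\cap B_i$, where $i=1,2$. In the same way, $U=U_1\cap U_2$ (and $V=V_1\cup V_2$) is a witness for $A'$ and $B'$.
\end{proof}

\begin{proposition}\label{p:gfp}
The relation $\perp_\infty$ is the largest symmetric relation ${\perp}\subset{\perp_0}$ that $\sT$-splits every pair $(A,B)$ with $A\perp B$.
\end{proposition}

\begin{proof}
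It has this property because ${\perp_\infty}={\perp_\alpha}={\perp_{\alpha+1}}$ for some $\alpha$. If $\perp$ is any relation with this property, then ${\perp}\subset{\perp_\alpha}$ implies ${\perp}\subset{\perp_{\alpha+1}}$. By induction, ${\perp}\subset{\perp_\infty}$.
\end{proof}

\begin{proposition}\label{p:maps}
Let $f:X\to Y$ be a continuous map to a space $Y\in\sT$. If $A,B\subset X$ and $\overline{f(A)}\cap\overline{f(B)}=\emptyset$, then $A\perp^\sT_\infty B$.
\end{proposition}

\begin{proof}
Write $A\perp B$ if $\overline{f(A)}\cap\overline{f(B)}=\emptyset$. By continuity, ${\perp}\subset{\perp_0}$. By Proposition~\ref{p:gfp}, it suffices to show that $\perp$ $\sT$-splits each pair with $A\perp B$. Condition (N) is witnessed by the preimages of $Y\setminus\overline{f(B)}$ and $Y\setminus\overline{f(A)}$.

For (L), note that $K=\overline{f(D)}$ is compact Hausdorff and hence normal. So $K\cap\overline{f(A)}$ lies in a relatively open set $W\subset K$ whose closure misses $\overline{f(B)}$. Put $U=D\cap f^{-1}(W)$. Then $\overline{f(D\setminus U)}\subset K\setminus W$ and $\overline{f(U)}\subset\overline W$, as required.

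If $\sT=\sH$, the disjoint compact sets $\overline{f(A')}$ and $\overline{f(B')}$ have disjoint open neighborhoods $W$ and $W'$, and we put $U=f^{-1}(W)$. If $\sT=\sU$, compactness allows us to choose $W,W'$ with disjoint closures, and we also put $V=f^{-1}(W')$. If $\sT=\sR$, one of the two closed sets is compact, so by regularity they again have disjoint open neighborhoods $W,W'$, and $U=f^{-1}(W)$ works.
\end{proof}

The next proposition locates the axioms of \cite{BBR} in this hierarchy.

\begin{proposition}\label{p:normal}
Let $\sT=\sH$ \textup{(}resp. $\sU$, $\sR$\textup{)}. A $T_1$-space $X$ is $\overline\kappa$-normal \textup{(}resp. strongly $\overline\kappa$-normal, totally $\overline\kappa$-normal\textup{)} if and only if ${\perp^\sT_1}={\perp^\sT_0}$. In this case ${\perp^\sT_\infty}={\perp^\sT_0}$, and $X$ is \textup{(}strongly, totally\textup{)} $\kappa$-Efremovich.
\end{proposition}

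\begin{proof}
Assume the relevant normality condition, and let $\overline A\cap\overline B=\emptyset$. Condition (N) holds for $\perp_0$ because $X$ is $T_1$. Given a small set $D$, choose an open set $W\supset\overline A\cap\overline D$ whose closure misses $\overline B\cap\overline D$. Then $U=W\cap D$ witnesses (L). Condition ($\sT$) is witnessed by open sets separating $\overline{A'}$ and $\overline{B'}$. So $A\perp_1B$.

Conversely, assume that ${\perp_1}={\perp_0}$. Let $A,B$ be disjoint closed sets with $A\subset\overline D$ for a small set $D$. By (L), there is $A'\subset D$ with $A\perp_0D\setminus A'$ and $A'\perp_0B$. Since $\overline D=\overline{A'}\cup\overline{D\setminus A'}$, we get $A\subset\overline{A'}$. If $\sT=\sR$, put $B'=B$. In the other two cases we may assume $B\in\F_\kappa$, and the same argument applied to $B$ and $\overline{A'}$ gives a small set $B'$ with $B\subset\overline{B'}$ and $A'\perp_0B'$. Now apply ($\sT$) to the pair $(A',B')$. The required neighborhoods of $A$ and $B$ are the interiors of $U$ and $X\setminus U$, or of $U$ and $V$ if $\sT=\sU$. The last assertion is clear.
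\end{proof}

\section{The Smirnov $\kappa$-bounded extension of a topological space}\label{s:S}

Fix a topological space $X$ and a class $\sT\in\{\sH,\sU,\sR\}$. In this section $\perp$ denotes $\perp^\sT_\infty$. It has the properties listed in Proposition~\ref{p:basic}, and it $\sT$-splits each of its pairs.

Let $\Omega$ be the set of all ultrafilters on the set $X$ that contain a small set. For a small $D\subset X$, the set $\beta D=\{u\in\Omega:D\in u\}$ carries the topology of the Stone--\v Cech compactification of the discrete space $D$. For $B\subset X$ put
$$B^\sharp=\{u\in\Omega:\mbox{there is no $A\in u$ with $A\perp B$}\}.$$
For $u,v\in\Omega$ write $u\sim v$ if there are no $A\in u$ and $B\in v$ with $A\perp B$.

\begin{lemma}\label{l:sharp}
For all $A,B\subset X$ and $u,v\in\Omega$ the following statements hold:
\begin{enumerate}
\item $\emptyset^\sharp=\emptyset$, $(A\cup B)^\sharp=A^\sharp\cup B^\sharp$, and $B\in u$ implies $u\in B^\sharp$;
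\item if $A\perp B$, then $A^\sharp\cap B^\sharp=\emptyset$;
\item $u\sim v$ if and only if $u$ and $v$ belong to the same sets of the form $B^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This follows from Proposition~\ref{p:basic} and the fact that $\perp$-related sets are disjoint.

2. Given $u\in\Omega$, take a small set $D\in u$ and a set $U\subset D$ provided by (L). If $U\in u$, then $u\notin B^\sharp$. Otherwise $D\setminus U\in u$, and $u\notin A^\sharp$.

3. If $A\in u$, $B\in v$ and $A\perp B$, then $v\in B^\sharp$ and $u\notin B^\sharp$. Conversely, suppose that $v\in B^\sharp$ and $u\notin B^\sharp$ for some $B$. Choose $A\in u$ with $A\perp B$. By (2), $v\notin A^\sharp$, so $A\perp C$ for some $C\in v$. Thus $u\not\sim v$.
\end{proof}

By Lemma~\ref{l:sharp}(3), $\sim$ is an equivalence relation and each $B^\sharp$ is a union of equivalence classes. Let $\ST X=\Omega/{\sim}$, let $q:\Omega\to\ST X$ be the quotient map, and put $B^*=q(B^\sharp)$. We give $\ST X$ the topology in which the sets $B^*$, for $B\subset X$, form a base for the closed sets. Let $j_X:X\to\ST X$ send a point to the class of its principal ultrafilter. Note that $j_X(B)\subset B^*$. We call $\ST X$ the {\em Smirnov $\kappa$-bounded extension} of $X$ in the class $\sT$.

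\begin{proposition}\label{p:ST}
The space $\ST X$ belongs to $\sT$. The map $j_X$ is continuous and has dense image.
\end{proposition}

\begin{proof}
For $U\subset X$ consider the open set $\langle U\rangle=\ST X\setminus(X\setminus U)^*$. By Lemma~\ref{l:sharp}(1), the sets $U^*$ and $(X\setminus U)^*$ cover $\ST X$, so the closure of $\langle U\rangle$ lies in $U^*$. Also, $q(u)\in\langle U\rangle$ whenever $A\perp X\setminus U$ for some $A\in u$.

Let $q(u)\ne q(v)$. Choose $A\in u$ and $B\in v$ with $A\perp B$; we may assume that both sets are small. If $\sT$ is $\sH$ or $\sR$, there is $U$ with $A\perp X\setminus U$ and $U\perp B$. Then $q(u)\in\langle U\rangle$ and $q(v)\notin U^*$, so $\ST X$ is Hausdorff. If $\sT=\sU$, take $U,V$ provided by ($\sU$). Then $q(u)\in\langle U\rangle$, $q(v)\in\langle V\rangle$ and $U^*\cap V^*=\emptyset$ by Lemma~\ref{l:sharp}(2). So $\ST X$ is Urysohn.

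Let $\sT=\sR$ and $q(u)\notin B^*$. Choose a small set $A\in u$ with $A\perp B$, and then a set $U$ with $A\perp X\setminus U$ and $U\perp B$. The closure of the neighborhood $\langle U\rangle$ of $q(u)$ lies in $U^*$, which misses $B^*$. So $\ST X$ is regular.

For a small set $D$ the map $q|\beta D$ is continuous, because
$$\beta D\setminus B^\sharp=\bigcup_{A\perp B}\{u\in\beta D:A\in u\}$$
is open in $\beta D$ for every $B$. Hence $q(\beta D)$ is compact, and therefore closed, and $j_X(D)$ is dense in it. Every small subset of $\ST X$ lies in one of the sets $q(\beta D)$. So $\ST X$ is $\kappa$-bounded and $j_X(X)$ is dense.

Finally, $j_X^{-1}(\ST X\setminus B^*)=\{x\in X:\{x\}\perp B\}$, and this set is open by (N).
\end{proof}

We obtain an analogue of the Urysohn Lemma for the class $\sT$.

\begin{proposition}\label{p:Ury}
Subsets $A,B$ of a space $X$ satisfy $A\perp^\sT_\infty B$ if and only if $\overline{f(A)}\cap\overline{f(B)}=\emptyset$ for some continuous map $f$ from $X$ to a space in $\sT$. The map $f=j_X$ works for all such pairs.
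\end{proposition}

\begin{proof}
If $A\perp B$, then $A^*$ and $B^*$ are disjoint closed sets containing $j_X(A)$ and $j_X(B)$. The converse is Proposition~\ref{p:maps}.
\end{proof}

A {\em reflection} of $X$ in $\sT$ is a continuous map $j:X\to Z$ with $Z\in\sT$ such that every continuous map $f:X\to Y$ with $Y\in\sT$ equals $\bar f\circ j$ for a unique continuous $\bar f:Z\to Y$. Let $\ST^\star X$ be the set $\ST X$ with the finest topology that makes $j_X$ and all the maps $q|\beta D$ continuous. A similar refinement of a Wallman-type extension was used in \cite[Theorem 9.1]{Ban} to describe the reflection in $\sH$ of a $\overline\kappa$-normal $T_1$-space.

\begin{proposition}\label{p:refl}
Let $X$ be any topological space. Its reflection in $\sR$ is $j_X:X\to\mathsf S_\sR X$. For $\sT\in\{\sH,\sU\}$, its reflection in $\sT$ is $j_X:X\to\ST^\star X$.
\end{proposition}

\begin{proof}
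The topology of $\ST^\star X$ refines that of $\ST X$. In it the sets $q(\beta D)$ are still compact and $j_X(D)$ is still dense in $q(\beta D)$. So $\ST^\star X\in\sT$ for $\sT\in\{\sH,\sU\}$, and in all three cases the uniqueness of $\bar f$ follows from density.

Let $f:X\to Y$ be continuous, with $Y\in\sT$. For $u\in\Omega$, the image of $u$ under $f$ contains a compact set and so converges to a unique point $g(u)\in Y$. Suppose that $g(u)\ne g(v)$. Take a small set $D\in u\cap v$. In the compact Hausdorff space $\overline{f(D)}$ the points $g(u),g(v)$ have neighborhoods with disjoint closures. The preimages of these neighborhoods belong to $u$ and $v$, and they are $\perp$-related by Proposition~\ref{p:maps}. So $u\not\sim v$. It follows that $g=\bar f\circ q$ for a map $\bar f:\ST X\to Y$.

We have $\bar f\circ j_X=f$, and $g|\beta D$ is the Stone--\v Cech extension of $f|D:D\to\overline{f(D)}$. Therefore $\bar f$ is continuous on $\ST^\star X$.

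Let $\sT=\sR$, and let $W$ be an open neighborhood of $g(u)$. Choose open sets with $g(u)\in V_0\subset\overline{V_0}\subset V_1\subset\overline{V_1}\subset W$. Since $f^{-1}(V_0)\in u$, Proposition~\ref{p:maps} gives $q(u)\in\langle f^{-1}(V_1)\rangle$. If $q(v)\in\langle f^{-1}(V_1)\rangle$, then $f^{-1}(V_1)\in v$ by Lemma~\ref{l:sharp}(1), and so $g(v)\in\overline{V_1}\subset W$. Thus $\bar f$ is continuous on $\mathsf S_\sR X$.
\end{proof}

The next two theorems solve Problems~\ref{prob1} and \ref{prob2}.

\begin{theorem}\label{t:main}
Let $\kappa$ be an infinite cardinal, and let $\sT=\sH$ \textup{(}resp. $\sU$, $\sR$\textup{)}. For a $T_1$-space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\kappa$-Efremovich \textup{(}resp. strongly $\kappa$-Efremovich, totally $\kappa$-Efremovich\textup{)};
\item $j_X:X\to\ST X$ is a topological embedding;
\item $X$ embeds into a Hausdorff \textup{(}resp. Urysohn, regular\textup{)} $\kappa$-bounded space.
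\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$. By Proposition~\ref{p:Ury}, $j_X(x)\notin\overline{j_X(F)}$ for every closed $F\subset X$ and $x\in X\setminus F$. Since $X$ is $T_1$, the continuous map $j_X$ is injective, and hence it is an embedding.

The implication $(2)\Ra(3)$ follows from Proposition~\ref{p:ST}. For $(3)\Ra(1)$, apply Proposition~\ref{p:maps} to the embedding.
\end{proof}

By Proposition~\ref{p:normal}, the sufficient conditions of \cite{BBR} are the special case ${\perp_1}={\perp_0}$ of this theorem. Example~\ref{ex:height} will show that $\perp_\infty$ cannot be replaced in it by $\perp_\alpha$ for any fixed ordinal $\alpha$.

A space is {\em functionally Hausdorff} if its points are separated by continuous real-valued functions. Such spaces are Urysohn.

\begin{theorem}\label{t:threshold}
For infinite cardinals $\kappa$ and $\lambda$ the following conditions are equivalent:
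\begin{enumerate}
\item $\lambda\ge2^\kappa$;
\item every $\overline\lambda$-Tychonoff $T_1$-space embeds into a functionally Hausdorff $\kappa$-bounded space;
\item every regular $\overline\lambda$-Tychonoff space embeds into a Hausdorff $\kappa$-bounded space.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Ra(3)$ is trivial, and $(3)\Ra(1)$ follows from Example~\ref{ex:threshold} below.

$(1)\Ra(2)$. Let $X$ be a $\overline\lambda$-Tychonoff $T_1$-space. The diagonal $e$ of all continuous functions $X\to[0,1]$ is a continuous injection of $X$ into a Tychonoff cube. For $S\subset X$ let $K_S$ be the closure of $e(S)$ in this cube. Put
$$Y=\bigcup\{K_D:D\subset X,\ |D|\le\kappa\}\quad\mbox{and}\quad\widehat F=Y\cap\bigcup\{K_S:S\subset F,\ |S|\le\lambda\}$$
for closed sets $F\subset X$.

First, $e^{-1}(\widehat F)=F$. Indeed, if $x\notin F$, $S\subset F$ and $|S|\le\lambda$, then a continuous function separates $x$ from $\overline S\subset F$. So $e(x)\notin K_S$.

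Second, $\widehat F\cap K_D$ is closed in $K_D$ for every small $D$. The regular space $K_D$ has density $\le\kappa$, and hence weight $\le2^\kappa\le\lambda$; see \cite[\S1.5]{Eng}. So any point $y$ in the closure of $\widehat F\cap K_D$ lies in the closure of a set $E\subset\widehat F$ with $|E|\le\lambda$. Taking a union of at most $\lambda$ sets, we find $S\subset F$ with $|S|\le\lambda$ and $E\subset K_S$. Then $y\in K_S\cap Y\subset\widehat F$.

Now refine the subspace topology of $Y$ by declaring all the sets $\widehat F$ closed. The resulting space is functionally Hausdorff. By the second observation, each $K_D$ with small $D$ keeps its compact topology. Every small subset of $Y$ lies in such a set $K_D$, so $Y$ is $\kappa$-bounded. By the first observation, $e:X\to Y$ remains continuous and maps closed sets onto closed subsets of $e(X)$. So $e$ is an embedding.
\end{proof}

\section{Some examples}\label{s:ex}

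We use the Hewitt--Marczewski--Pondiczery Theorem \cite[2.3.15]{Eng}: a product of at most $2^\kappa$ spaces of density $\le\kappa$ has density $\le\kappa$. In particular, the Cantor cube $\ID=\{0,1\}^{\w_1}$ is separable. Let $0$ be its zero element and $\ID^\circ=\ID\setminus\{0\}$. A {\em unit vector} is a point of $\ID$ with exactly one non-zero coordinate. The next lemma is a form of the classical fact that $\beta\ID^\circ=\ID$.

\begin{lemma}\label{l:cube}
Every continuous map $f$ from $\ID^\circ$ to a Hausdorff $\w$-bounded space has a limit at $0$.
\end{lemma}

\begin{proof}
Since $\ID^\circ$ is separable, $K=\overline{f(\ID^\circ)}$ is compact. So it suffices to show that $f$ has at most one cluster point at $0$. Two distinct cluster points would have open neighborhoods $O_1,O_2$ in $K$ with disjoint closures. The closures in $\ID$ of the open sets $f^{-1}(O_1)$ and $f^{-1}(O_2)$ both contain $0$. As $\ID$ is ccc, each of these closures is the closure of a countable union of basic clopen sets, and so depends on countably many coordinates. Hence they have a common unit vector. Its image belongs to $\overline{O_1}\cap\overline{O_2}$, a contradiction.
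\end{proof}

We begin with the example that completes the proof of Theorem~\ref{t:threshold}. Let $\lambda<2^\kappa$ be an infinite cardinal and $\mu=\lambda^+$. The cube $C=\{0,1\}^\mu$ has density $\le\kappa$. Identify each ordinal $\alpha\le\mu$ with the characteristic function of $[\alpha,\mu)$. This embeds the ordinal space $[0,\mu]$ into $C$.

Let $o$ be the zero of $\ID^\w$. For $z\in\ID^\w$ put $\supp z=\{k\in\w:z_k\ne0\}$. For $k\ge0$ and $n\ge1$ let
$$\Gamma_k=\{z:\supp z=\{k\}\},\qquad H_n=\bigcup_{k<n}\big\{z:\emptyset\ne\supp z\subset\{k,k+1\}\big\}.$$
In the product $C\times[0,\w]\times\ID^\w$ consider the point $x=(\mu,\w,o)$ and the sets
$$Z=\{x\}\cup\big(C\times[0,\w]\times\Gamma_0\big),\qquad X=Z\cup\bigcup_{1\le n<\w}[0,\mu)\times\{n\}\times H_n,$$
$$F_m=\{(c,n,z)\in X:n<\w,\ \supp z\subset[n-m,n]\}\quad(m\in\w).$$
Give $X$ the topology generated by the product topology and the sets $X\setminus F_m$.

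\begin{example}\label{ex:threshold}
The space $X$ is regular and $\overline\lambda$-Tychonoff, but it does not embed into a Hausdorff $\kappa$-bounded space.
\end{example}

\begin{proof}
The sets $F_m$ increase and do not contain $x$. Each $F_m$ is closed in $X\setminus\{x\}$ with the product topology. Indeed, a point of $X\setminus\{x\}$ has $z_k\ne0$ for some $k$. The open set given by $z_k\ne0$ meets $F_m$ only at the finitely many levels $n\in[k,k+m]$, and at each level $F_m$ is defined by a closed condition. So all points other than $x$ keep their product neighborhood bases. A base at $x$ is formed by the sets $W\setminus F_m$, where $W\subset X$ is a neighborhood of $x$ that is clopen in the product topology. The set $Z$ is closed in $X$, and $Z\cap F_m$ consists of the points of $Z$ of level $n\le m$. So $Z$ carries the product topology and has density $\le\kappa$.

Next, $F_m$ lies in the interior of $F_{m+1}$. To see this, take $(c,n,z)\in F_m$ and $k\in\supp z$. Every $(c',n,z')\in X$ with $z'_k\ne0$ satisfies $\supp z'\subset[k-1,n]\subset[n-m-1,n]$. Consequently, $\overline{W\setminus F_{m+1}}\subset W\setminus F_m$ for $W$ as above, and $X$ is regular.

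Let $S\subset\overline D$ be closed, where $|D|\le\lambda$. We show that each point outside $S$ has a clopen neighborhood missing $S$. Only the case of the point $x\notin S$ needs a proof. Choose a basic neighborhood $W\setminus F_m$ of $x$ that misses $S$ and such that $W$ has no points of level $\le m$. Choose $\beta<\mu$ greater than the first coordinates of all points of $D\setminus Z$. Then $\overline D$ lies in the closed set $Z\cup\{(c,t,z)\in X:c(\beta)=1\}$. The set $W'=\{(c,t,z)\in W:c(\beta)=0\}$ is a clopen neighborhood of $x$, and
$$W'\cap S\subset W\cap F_m\cap Z=\emptyset.$$
So $X$ is $\overline\lambda$-Tychonoff.

Suppose that $X$ is a subspace of a Hausdorff $\kappa$-bounded space $Y$, and take all closures in $Y$. The space $\overline Z$ is compact Hausdorff, and $x\notin\overline{F_0}$. So $x$ has a neighborhood $V$ in $\overline Z$ with $\overline V\cap\overline{F_0}=\emptyset$. There are $\alpha<\mu$, a number $n\ge1$ and a neighborhood $O$ of $o$ such that $\{\alpha\}\times\{n\}\times(O\cap\Gamma_0)\subset V$.

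Consider the continuous map $f:H_n\to Y$ given by $f(z)=(\alpha,n,z)$. Each of the $n$ sets forming $H_n$ is a copy of $\ID^\circ$, with $o$ in the role of $0$. By Lemma~\ref{l:cube}, $f$ has a limit at $o$ along each of them. Two consecutive sets share some $\Gamma_k$, whose closure contains $o$. So all these limits are the same point $p$. From $f(O\cap\Gamma_0)\subset V$ and $f(\Gamma_n)\subset F_0$ we get $p\in\overline V\cap\overline{F_0}$, a contradiction.
\end{proof}

The second example shows that Theorem~\ref{t:threshold} has no analogue for embeddings into regular $\kappa$-bounded spaces. Given an infinite cardinal $\lambda$, put $\nu_0=\w$, $\nu_1=\lambda^+$ and $\nu_{k+1}=\nu_k^+$ for $k\ge1$. For $z\in\prod_{k\in\w}[0,\nu_k]$ we now write $\supp z=\{k:z_k\ne\nu_k\}$. For $n\ge1$ let $P_n$ be the subspace of all $z$ such that $\emptyset\ne\supp z\subset\{k,k+1\}$ for some $k<n$. Let $M$ be the topological sum of the spaces $\{n\}\times P_n$ with one point $x$ added. The sum is open in $M$, and the basic neighborhoods of $x$ are
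$$U_m=\{x\}\cup\{(n,z):\min\supp z<n-m\}\quad(m\in\w).$$

\begin{example}\label{ex:regular}
The space $M$ is regular and $\overline\lambda$-Tychonoff, but it does not embed into a regular $\w$-bounded space.
\end{example}

\begin{proof}
Points other than $x$ have clopen neighborhood bases, and
$$\overline{U_{m+1}}\subset\{x\}\cup\{(n,z):\supp z\subset[0,n-m-1]\}\subset U_m.$$
So $M$ is regular. Let $S\subset\overline D$ be a closed set missing $U_m$, where $|D|\le\lambda$. For each $k\ge1$ choose $\delta_k<\nu_k$ such that no point $(n,z)\in D$ has $z_k\in(\delta_k,\nu_k)$. The same is then true for $\overline D$. The set
$$\{x\}\cup\{(n,z):n>m\mbox{ and }z_k>\delta_k\mbox{ for all }k\in[n-m,n]\}$$
contains $U_{m+1}$, is clopen, and misses $S$. So $M$ is $\overline\lambda$-Tychonoff.

Suppose that $M$ is a subspace of a regular $\w$-bounded space $Y$, and take closures in $Y$. Choose an open $W\subset Y$ with $W\cap M=U_0$ and a number $m$ with $\overline{U_m}\subset W$. Put $n=m+1$. For $k\le n$ the set $E_k=\{(n,z):\supp z=\{k\}\}$ is a copy of $\nu_k$. The set $E_0\subset U_m$ is countable, so $\overline{E_0}$ is a compact subset of $W$. By regularity there are open sets $V_0,\dots,V_n=W$ with $\overline{E_0}\subset V_0$ and $\overline{V_k}\subset V_{k+1}$ for $k<n$.

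Assume that $V_k$ contains a tail $(\gamma,\nu_k)$ of $E_k$, where $k<n$. Since $\nu_{k+1}$ is regular and greater than $\nu_k$, the set $V_k$ contains a rectangle $(\gamma,\nu_k)\times(\delta,\nu_{k+1})$, with $\delta<\nu_{k+1}$, in the coordinates $k,k+1$. So $\overline{V_k}\subset V_{k+1}$ contains a tail of $E_{k+1}$. By induction $W$ meets $E_n$, although $E_n\cap U_0=\emptyset$.
\end{proof}

Finally, we show that the recursion of Section~\ref{s:ax} cannot be shortened. It is convenient to use stronger relations that do not involve $\kappa$. For subsets $A,B$ of a space $X$ define:
\begin{itemize}
\item $A\parallel_0B$ iff $\overline A\cap\overline B=\emptyset$;
\item $A\parallel_{\alpha+1}B$ iff $X=E\cup E'$ for closed sets with $A\parallel_\alpha E$ and $E'\parallel_\alpha B$;
\item for limit $\alpha$, $A\parallel_\alpha B$ iff $A\parallel_\gamma B$ for all $\gamma<\alpha$.
\end{itemize}
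By induction, these relations are symmetric, pass to subsets and decrease with $\alpha$. Also, $W\parallel_\alpha X\setminus W$ for all $\alpha$ if $W$ is clopen.

\begin{lemma}\label{l:compare}
If $A\parallel_{2\cdot\alpha}B$, then $A\perp^\sT_\alpha B$ for every $\kappa$ and every $\sT\in\{\sH,\sU,\sR\}$.
\end{lemma}

\begin{proof}
Only the successor step of the induction is non-trivial. Let $E,E'$ witness $A\parallel_{2\cdot\alpha+2}B$, and let $V,V'$ witness $E'\parallel_{2\cdot\alpha+1}B$. By the inductive hypothesis, the pairs $(A,B)$, $(A,E)$, $(E',B)$, $(E',V)$ and $(V',B)$ are $\perp_\alpha$-related. Now (N) is witnessed by the neighborhoods $X\setminus E\subset E'$ and $X\setminus E'\subset E$. Condition (L) is witnessed by $D\cap E'$, conditions ($\sH$) and ($\sR$) by $U=E'$, and ($\sU$) by $U=E'$ and $V$.
\end{proof}

\begin{lemma}\label{l:glue}
Let a space $X$ be covered by disjoint closed sets $P,Q$ and closed sets $G_i$, $i\in I$, such that $G_i\cap G_k\subset P\cup Q$ for $i\ne k$. Assume that a subset of $X$ is closed whenever its trace on each member of this cover is closed. If $P\cap G_i\parallel_\alpha Q\cap G_i$ in $G_i$ for every $i$, then $P\parallel_\alpha Q$ in $X$.
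\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all such covers at once. The zero and limit cases are clear. For the step from $\alpha$ to $\alpha+1$, write $G_i=E_i\cup E_i'$ with closed sets satisfying $P\cap G_i\parallel_\alpha E_i$ and $E_i'\parallel_\alpha Q\cap G_i$ in $G_i$. Then $E_i\cap P=\emptyset$ and $Q\cap G_i\subset E_i$. So $E=Q\cup\bigcup_iE_i$ misses $P$ and satisfies $E\cap G_i=E_i$ for every $i$. Hence $E$ is closed, and the inductive hypothesis applied to $P$ and $E$ gives $P\parallel_\alpha E$. Symmetrically, $E'=P\cup\bigcup_iE_i'$ is closed and $E'\parallel_\alpha Q$. Since $X=E\cup E'$, we are done.
\end{proof}

Families indexed by $\w_1$ will be said to {\em converge} if they converge along the filter of cofinite sets. An {\em $\alpha$-bridge} is a zero-dimensional $T_1$-space $G$ together with disjoint closed discrete subsets $A=\{a_\xi\}_{\xi<\w_1}$ and $B=\{b_\xi\}_{\xi<\w_1}$, indexed without repetitions, such that
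\begin{itemize}
\item $A\parallel_\alpha B$ in $G$;
\item for every continuous map $f$ from $G$ to a Hausdorff $\w$-bounded space, the families $(f(a_\xi))$ and $(f(b_\xi))$ converge to the same point.
\end{itemize}
We call $A$ and $B$ the {\em ends} of the bridge. A clopen neighborhood of a point $y\in G$ is {\em thin} if it contains no point of $A\cup B$ other than possibly $y$. Thin neighborhoods form a base at $y$.

\begin{lemma}\label{l:bridge}
An $\alpha$-bridge exists for every ordinal $\alpha$.
\end{lemma}

\begin{proof}
The unit vectors form a closed discrete subset of $\ID^\circ$ and converge to $0$ in $\ID$. Split them into two uncountable sets. By Lemma~\ref{l:cube}, this makes $\ID^\circ$ a $0$-bridge.

Given an $\alpha$-bridge, take two copies $G^0,G^1$ of it and identify $b^0_\xi$ with $a^1_\xi$ for every $\xi$. The quotient space is $T_1$. It is zero-dimensional, since at a glued point the union of two thin neighborhoods is clopen. Take $A^0$ and $B^1$ as its ends. The convergence condition holds by the uniqueness of limits. Lemma~\ref{l:glue} gives $A^0\parallel_\alpha G^1$ and $G^0\parallel_\alpha B^1$, so $A^0\parallel_{\alpha+1}B^1$.

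Now let $\alpha$ be a limit ordinal. For each $\beta<\alpha$ take a $\beta$-bridge $G_\beta$ with ends $A=\{a_\xi\}_{\xi<\w_1}$ and $B_\beta=\{b^\beta_\xi\}_{\xi<\w_1}$. We arrange that any two of these bridges intersect exactly in $A$, and that all are disjoint from $\ID^\circ$. Let $B=\{b_\xi\}_{\xi<\w_1}$ be the set of unit vectors of $\ID^\circ$, and put $G=\ID^\circ\cup\bigcup_{\beta<\alpha}G_\beta$. A set $W\subset G$ is declared open if
\begin{itemize}
\item its traces on $\ID^\circ$ and on all $G_\beta$ are open, and
\item whenever $b_\xi\in W$, we have $b_\xi^\beta\in W$ for all sufficiently large $\beta<\alpha$.
\end{itemize}
Closed subsets of the pieces $\ID^\circ$ and $G_\beta$ are closed in $G$. So $G$ is $T_1$, the pieces keep their topologies, and $A,B$ are closed and discrete.

The space $G$ is zero-dimensional. At a point outside $A\cup B$, the thin neighborhoods in its piece are clopen in $G$ and form a base. At $a_\xi$, a clopen base is formed by the unions of thin neighborhoods of $a_\xi$, one chosen in each $G_\beta$. At $b_\xi$, it is formed by the unions of a thin neighborhood of $b_\xi$ in $\ID^\circ$ with thin neighborhoods of $b_\xi^\beta$ in $G_\beta$ for all $\beta$ in a tail of $\alpha$.

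For $\gamma<\alpha$, the closed sets
$$P=A\cup\bigcup_{\beta<\gamma}G_\beta,\qquad Q=\ID^\circ\cup\bigcup_{\gamma\le\beta<\alpha}B_\beta$$
and $G_\beta$, $\gamma\le\beta<\alpha$, form a cover as in Lemma~\ref{l:glue}. Indeed, each piece lies in a member of this cover, and $Q$ contains every $b_\xi$ together with a tail of the points $b^\beta_\xi$. So $P\parallel_\gamma Q$, and hence $A\parallel_\gamma B$. As $\gamma<\alpha$ was arbitrary, $A\parallel_\alpha B$.

Let $f$ be a continuous map from $G$ to a Hausdorff $\w$-bounded space. The family $(f(a_\xi))$ and all the families $(f(b^\beta_\xi))_\xi$ converge to one point $p$. By Lemma~\ref{l:cube}, $(f(b_\xi))$ converges to some point $p'$. Suppose that $p\ne p'$, and take disjoint open sets $U\ni p$ and $V\ni p'$. Each set $s_\beta=\{\xi:f(b^\beta_\xi)\notin U\}$ is finite, while $T=\{\xi:f(b_\xi)\in V\}$ is cofinite in $\w_1$. By continuity, each $\xi\in T$ belongs to $s_\beta$ for all sufficiently large $\beta$. If $\alpha$ has countable cofinality, this makes $T$ countable. Otherwise, every countably infinite subset of $T$ lies in a single $s_\beta$. Both conclusions are absurd, so $p=p'$.
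\end{proof}

Given an ordinal $\alpha$, take copies $G^n$, $n\in\w$, of a $(2\cdot\alpha+1)$-bridge, with ends $A^n,B^n$. Identify $b^n_\xi$ with $a^{n+1}_\xi$ for all $n$ and $\xi$, and add a point $x$. Let $X_\alpha$ be the resulting set. A subset of $X_\alpha$ is declared open if its trace on each $G^n$ is open and, in case it contains $x$, it contains all but finitely many $G^n$.

\begin{example}\label{ex:height}
The space $X_\alpha$ is regular and does not embed into a Hausdorff $\w$-bounded space. Nevertheless, $\{y\}\perp^\sT_\alpha F$ for every closed $F\subset X_\alpha$, every $y\in X_\alpha\setminus F$, every $\kappa$ and every $\sT\in\{\sH,\sU,\sR\}$.
\end{example}

\begin{proof}
Clearly, $X_\alpha$ is $T_1$. We claim that $\{y\}\parallel_{2\cdot\alpha+1}F$. If $y\ne x$, this holds because $y$ has a base of clopen neighborhoods. If $y=x$, then $F\subset P=\bigcup_{k<n}G^k$ for some $n\ge1$. Lemma~\ref{l:glue}, applied to the finite closed cover by $P$, $G^n$ and $Q=\{x\}\cup\bigcup_{k>n}G^k$, proves the claim. In particular $\{y\}\parallel_1F$, so $X_\alpha$ is regular. The last assertion of the example follows from Lemma~\ref{l:compare}.

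Let $f$ be a continuous map from $X_\alpha$ to a Hausdorff $\w$-bounded space. The families $(f(a^n_\xi))_\xi$, $n\in\w$, all converge to one point $p$. Every neighborhood of $p$ meets every $f(G^n)$, and every neighborhood of $f(x)$ contains some $f(G^n)$. Hence $f(x)=p\in\overline{f(A^0)}$. Since $x\notin\overline{A^0}$, the map $f$ is not an embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, {\em On $\kappa$-bounded and $M$-compact reflections of topological spaces}, Topology Appl. {\bf 289} (2021), 107547; arXiv:1910.09186.

\bibitem{BBR} T.~Banakh, S.~Bardyla, A.~Ravsky, {\em Embedding topological spaces into Hausdorff $\kappa$-bounded spaces}, Topology Appl. {\bf 280} (2020), 107277; arXiv:1906.00185 (whose numbering we follow).

\bibitem{BBR2} T.~Banakh, S.~Bardyla, A.~Ravsky, {\em Embeddings into countably compact Hausdorff spaces}, Ukrainian Math. J. {\bf 75} (2023), 1178--1189.

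\bibitem{BO} S.~Bardyla, A.V.~Osipov, {\em On regular $\kappa$-bounded spaces admitting only constant continuous mappings into $T_1$ spaces of pseudo-character $\le\kappa$}, Acta Math. Hungar. {\bf 163} (2021), 323--333.

\bibitem{Ef} V.A.~Efremovich, {\em The geometry of proximity. I}, Mat. Sbornik {\bf 31(73)} (1952), 189--200.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Har} D.~Harris, {\em Regular-closed spaces and proximities}, Pacific J. Math. {\bf 34} (1970), 675--685.

\bibitem{Jon} F.B.~Jones, {\em Hereditarily separable, non-completely regular spaces}, Lecture Notes in Math. {\bf 375}, Springer, 1974, 149--152.

\bibitem{Lea} S.~Leader, {\em Local proximity spaces}, Math. Ann. {\bf 169} (1967), 275--281.

\bibitem{Osi} A.V.~Osipov, {\em Countably compact Hausdorff extensions of regular spaces}, preprint (2026), arXiv:2612.00599.

\bibitem{Smi} Yu.M.~Smirnov, {\em On proximity spaces}, Mat. Sbornik {\bf 31(73)} (1952), 543--574.

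\bibitem{SS} L.A.~Steen, J.A.~Seebach, Jr., {\em Counterexamples in Topology}, Springer, New York, 1978.

\end{thebibliography}

\end{document}
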